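\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tE}{\widetilde E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}

\title[The mod 2 cohomology of $BE_8$]{On the mod 2 cohomology of the classifying space of $E_8$ and its Rothenberg--Steenrod spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mod $2$ cohomology of $BE_8$ additively through degree $160$, and in all degrees up to a module of Krull dimension at most $5$. Its Rothenberg--Steenrod spectral sequence has a nonzero differential, the first one starting in degree $160$. This settles the last case of the collapsing problem for simply connected compact Lie groups.
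\end{abstract}

\maketitle

\section{Introduction}

For a connected compact Lie group $G$ and a prime $p$, the Rothenberg--Steenrod spectral sequence
\[
E_2^{s,t}=\mathrm{Cotor}^{s,t}_{H^*G}(\mathbb F_p,\mathbb F_p)\Longrightarrow H^{s+t}BG,\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t-r+1},
\]
leads from the mod $p$ cohomology of $G$ to that of its classifying space. For simply connected simple $G$, whether it collapses is known in all cases but one.

It collapses when $H_*(G;\mathbb Z)$ has no $p$--torsion. At $p=2$ it collapses for $G_2$, $F_4$, $E_6$ and $E_7$ \cite{Borel,KoM,KMS}. It also collapses for $F_4$, $E_6$, $E_7$ at $p=3$ and for $E_8$ at $p=5$; see \cite{MS} and \cite[Section 1]{KM3}. Kameko and Mimura proved that it does not collapse for $E_8$ at $p=3$ \cite{KM1}, and that for $\mathrm{Spin}(n)$ at $p=2$ it collapses exactly when $n\leq16$ \cite{KM2}.

There remains $E_8$ at $p=2$. Kono and Ishitoya \cite{KI} studied the $4$--connective cover of $BE_8$, and Mimura and Nishimoto \cite{MN} studied the relevant Stiefel--Whitney classes, but $H^*(BE_8;\mathbb F_2)$ itself has not been computed. Our first result decides the collapsing problem in this case.

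\begin{Theorem}\label{noncollapsing}
In the Rothenberg--Steenrod spectral sequence for $H^*(BE_8;\mathbb F_2)$, all differentials vanish on elements of total degree less than $160$, and
$d_2\colon E_2^{6,154}\to E_2^{8,153}$ is nonzero.
\end{Theorem}

The results quoted above and the K\"unneth theorem now give a complete answer.

\begin{Corollary}
Let $G$ be a simply connected compact Lie group. The spectral sequence for $H^*(BG;\mathbb F_p)$ fails to collapse at the $E_2$--level if and only if either $p\leq3$ and $G$ has a factor $E_8$, or $p=2$ and $G$ has a factor $\mathrm{Spin}(n)$ with $n\geq17$.
\end{Corollary}

From now on $p=2$. Our second result describes the cohomology itself. Let $y_{01}$ be the generator of $H^4BE_8$, write $\Sq_1y=\Sq^{\deg y-1}y$, and put
\[
y_{0j}=\Sq^{2^{j-1}}\cdots\Sq^4\Sq^2y_{01},\qquad y_{i+1,j+1}=\Sq_1y_{ij}.
\]
Thus $y_{ij}$ has degree $2^i+2^j+1$ for $0\leq i<j$. We write $\PS$ for the Poincar\'e series in a variable $T$, and we put
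\[
D_r=(1-T^{16r})(1-T^{24r})(1-T^{28r})(1-T^{30r})(1-T^{31r}).
\]
Let $\Phi$ be the rational function given explicitly by \eqref{Phi} below.

\begin{Theorem}\label{structure}
There is a class $w\in H^{128}BE_8$, congruent modulo decomposables to the $128$th Stiefel--Whitney class of the adjoint representation, with the following properties. Let $W$ be the subalgebra generated by $w$, $\Sq^{64}w$, $\Sq^{96}w$, $\Sq^{112}w$, $\Sq^{120}w$, and let $H'$ be the subalgebra generated by $W$ and the $y_{ij}$.
\begin{enumerate}
\item The $W$--module $H^*BE_8/H'$ is finitely generated.
\item $\PS(H^*BE_8)=\Phi+T^{161}g(T)/D_8$ for a polynomial $g$.
\item Through degree $160$, the algebra $H^*BE_8$ is generated by $w$, one element in each degree $2^i+2^j+1$ $(0\leq i<j)$, and at most one further element, of degree $131$.
\item The Poincar\'e series of the $E_2$--term and of $H^*BE_8$ differ by a function with a pole of order exactly $5$ at $T=1$.
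\end{enumerate}
\end{Theorem}

The ring $H^*BE_8$ has Krull dimension $9$ \cite{Adams,Quillen}. So (1) says that $y_{01}$ and $w$ generate it over the Steenrod algebra outside codimension $4$. Part (2) gives $\dim H^nBE_8$ exactly for $n\leq160$, and with an error $O(n^4)$ for all $n$. We do not determine $g$, so the full additive structure still depends on finitely many unknown integers.

Kameko and Mimura \cite{KM1} argued by comparing the cotorsion product with the invariants of a finite Weyl group. We use the invariants of the algebraic group $SL_2$ instead. The starting point is that the coproducts of $H^*E_8$ are the five Pl\"ucker relations of the Grassmannian of planes in $5$--space. As in \cite{KM2}, we approach the cotorsion product through the change-of-rings spectral sequence. Its transgressions do not form a regular sequence here. However, they are maximal minors, and we treat them by Kempf's geometric method \cite{Weyman}.

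Section~\ref{Sec2} contains this computation, stated as Theorem~\ref{main}. In Section~\ref{Sec3} we apply it to $H^*E_8$ and find permanent cycles. Theorems~\ref{noncollapsing} and \ref{structure} are proved in Section~\ref{Sec4}.

\section{Invariant theory}\label{Sec2}

Let $k=\mathbb F_2$, and let $L$ be the standard module of the algebraic group $SL_2$ over $k$. For $0\leq i\leq7$, let $x_i=(v_i,a_i)$ be a pair of variables of weights $1,-1$ spanning a copy of $L$. Put
\[
p_{ij}=v_ia_j+v_ja_i,\qquad P=k[x_0,\dots,x_4],\qquad \widehat P=k[x_0,\dots,x_7].
\]
Let $R$ be the polynomial algebra on ten symbols $p_{ij}$ $(0\leq i<j\leq4)$, and let $\fm$ be its augmentation ideal. Let $\Pf_j\in R$ be the Pfaffian on the four indices other than $j$; for example, $\Pf_4=p_{01}p_{23}+p_{02}p_{13}+p_{03}p_{12}$. We recall three facts from \cite{DP} and \cite[II.4]{Jantzen}.
\begin{enumerate}
\item[(a)] $\widehat P^{SL_2}$ is generated by the $p_{ij}$, and $A=P^{SL_2}$ is $R/(\Pf_0,\dots,\Pf_4)$.
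\item[(b)] Call a module good if it is filtered by symmetric powers of $L$. Good modules have no higher cohomology and are closed under tensor products. Hence, by induction on the highest weight, $H^i(SL_2,V\otimes M)=0$ for $i>j$ if $M$ is good and the weights of $V$ are at most $2j$.
\item[(c)] For a finite dimensional module $V$ with character in $\mathbb Z[\theta^{\pm1}]$, the number $\sum(-1)^i\dim H^i(SL_2,V)$ is the coefficient of $\theta^0$ minus that of $\theta^2$.
\end{enumerate}
Let $X\subset\Spec P$ be the open set where the vectors $(v_j)$ and $(a_j)$ are independent. Its complement has codimension $4$. It is covered by the sets $\Spec P[1/p_{ij}]\cong SL_2\times\Spec A[1/p_{ij}]$.

Let $z=(z_0,\dots,z_4)$ be invariant variables, and write $z^r$ for $(z_0^r,\dots,z_4^r)$. Put $\bar x_j=x_j$ for $j\leq4$ and $\bar x_j=0$ for $j>4$. We map $\widehat P$ to $P[z]$ by
\begin{equation}\label{subst}
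x_5=\sum z_jx_j,\qquad x_6=\sum z_j^2\bar x_{j+1},\qquad x_7=\sum z_j^4\bar x_{j+2}.
\end{equation}
We use three gradings: the column $n$, the row $q$ and the internal degree $t$. For $j\leq4$ we give $x_j$ the tridegree $(n,q,t)=(\frac12,0,2^j)$ and $z_j$ the tridegree $(0,1,31-2^j)$. Then $x_5,x_6,x_7$ lie in rows $1,2,4$ and satisfy $t=31q$. The word \emph{degree} alone means $n+q+t$. Thus $\deg p_{ij}=2^i+2^j+1$ for all $i<j\leq7$.

For $r=1,2$, let $M_r$ be the $4\times5$ matrix with columns
\[
(v_j^{2^r},\ a_j^{2^r},\ \bar v_{j+r},\ \bar a_{j+r}),\qquad 0\leq j\leq4.
\]
Let $c_j$ and $f_j$ be the minors of $M_1$ and $M_2$ obtained by omitting column $j$. Laplace expansion along the first two rows expresses them as elements of $R$.

We call a graded $R[z^8]$--module \emph{small} if it is finitely generated over $k[z^8]$. Equivalently, it is finitely generated and killed by a power of $\fm$. Its Poincar\'e series is then a Laurent polynomial divided by $D_8$. Let $M$ be a finitely generated graded $P[z^8]$--module with a compatible action of $SL_2$. The modules $H^i(SL_2,M)$ are finitely generated over $A[z^8]$ \cite{TK}. They vanish for large $i$, by (b) and the syzygy theorem. They are small for $i>0$, by the above description of $X$.

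Next we define $\Phi$. For a series in $\mathbb Z[\theta^{\pm1},h][[T^{1/2}]]$, we obtain $\langle\,\cdot\,\rangle$ in two steps. Firstly, we replace $h^0$ by $1$, each of $h,h^2,h^3$ by $0$, and $h^{4+j}$ by $-T^3\sigma_j$, where $\sigma_j$ is the $j$th complete symmetric function of $\theta^{\pm1}T^{1/2}$, $\theta^{\pm2}T$. Secondly, we take the coefficient of $\theta^0$ minus that of $\theta^2$. Put
\[
[r;d]=(1-\theta^rT^d)(1-\theta^{-r}T^d),\qquad \Pi_m=\prod_{i=0}^m[1;2^i+\tfrac12],
\]
\[
\Phi_1=\frac1{D_2}\Big\langle\frac{[2;65]}{\Pi_5}\Big\rangle,\qquad
\Phi_2=\frac1{D_4}\Big\langle\frac{[4;130]\,[2;129]}{\Pi_6}\Big\rangle,
\]
\[
\Phi_3=\frac1{D_8}\Big\langle\frac{[8;260]\,[4;258]\,[2;257]\prod_{j=1}^7(1-hT^{2^j})}{\Pi_7\,(1-h^4T^{256})(1-h^2T^{256})}\Big\rangle,
\]
\begin{equation}\label{Phi}
\Phi=(1+T)\Phi_3-T(1+T)\Phi_2+T^2\Phi_1.
\end{equation}

The goal of this section is the following theorem.

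\begin{Theorem}\label{main}
Let $\{\tE_r^{n,q}\}$ be a cohomology spectral sequence of commutative algebras whose differentials preserve $t$. Suppose that $\tE_2=R[z]$, and that $z_j$, $z_j^2$, $z_j^4$ transgress to $\Pf_j$, $c_j$, $f_j$. Then the $z_j^8$ and those $p_{ij}$ of degree at most $160$ survive to $\tE_6$, and the following hold.
\begin{enumerate}
\item Let $C\subset\tE_6$ be the subalgebra generated by the $z_j^8$ and the $p_{ij}$ with $i\leq4$, $j\leq7$. Then $\tE_6/C$ is small, and $D_8\,(\PS(\tE_6)-\Phi)$ is a polynomial.
\item Through degree $160$, $\tE_6$ is spanned by the polynomials in the $p_{ij}$ and $z_4^8$, an element $\tau\in\tE_6^{5,2}$ of degree $131$ with $\fm\tau=0$, and an element $b\in\tE_6^{2,4}$ of degree $160$. Put $\varepsilon=0$ if $b$ is such a polynomial and $\varepsilon=1$ otherwise. Then $\PS(\tE_6)\equiv\Phi+\varepsilon T^{160}$ modulo $T^{161}$.
\item No nonzero element of $\tE_6$ of degree $98$ or $132$ with $t\leq123$ is killed by $\fm$.
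\item If an element of $R$ with $(n,t)=(7,123)$ vanishes in $\tE_\infty$, then its image in $P$ lies in the ideal generated by the $c_j$ and the $f_j$.
\end{enumerate}
\end{Theorem}

The proof takes five steps.

\medskip\noindent{\bf Step 1}\quad We study the ideal $I=(c_0,\dots,c_4)\subset P$. Let $\xi_1,\dots,\xi_4$ be coordinates on $\PP^3$. We give them weights $-2,2,-1,1$, columns $-1,-1,-\frac12,-\frac12$, and $q=t=0$. Put
\begin{align*}
\ell_j&=\xi_1v_j^2+\xi_2a_j^2+\xi_3\bar v_{j+1}+\xi_4\bar a_{j+1}&&(0\leq j\leq4),\\
\ell_j&=\xi_1v_j^2+\xi_2a_j^2+\xi_3v_{j+1}+\xi_4a_{j+1}&&(j=5,6).
\end{align*}
Then $\deg\ell_j=2^{j+1}$, and $SL_2$ acts on $\PP^3$ so that each $\ell_j$ is invariant. Let $Y\subset\PP^3\times\Spec P$ be defined by $\ell_0,\dots,\ell_4$, and let $\pi\colon Y\to\Spec P$ be the projection. Its image is the zero set of $I$, and $I\cO_Y=0$ by Cramer's rule.

The open set $Y^\circ$ where $(\xi_3,\xi_4)\neq0$ contains $\pi^{-1}X$ and maps equivariantly to $\PP^1$. So $Y^\circ=SL_2\times^BF$, where $F$ is the fibre over $(1:0)$ and $B$ is a Borel subgroup. On $F$ we write $\xi=(\gamma,\delta,1,0)$, and the equations become
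\begin{equation}\label{F}
\bar v_{j+1}=\gamma v_j^2+\delta a_j^2\qquad(0\leq j\leq4).
\end{equation}
The unipotent radical of $B$ acts by $a_j\mapsto a_j+\lambda v_j$, $\gamma\mapsto\gamma+\lambda^2\delta$. Eliminating $v_1,\dots,v_4$, we get
\[
\cO(F)=k[v_0,a_0,\dots,a_4,\gamma,\delta]/(\rho),\qquad \rho=\gamma v_4^2+\delta a_4^2\equiv\gamma^{31}v_0^{32}\pmod\delta.
\]
Hence $\dim F=7$ and $\delta$ is not a zero divisor. The complement of $Y^\circ$ has dimension $6$. Therefore $Y$ is a complete intersection of dimension $8$. It follows that $I$ has height at least $2$. The locus where $M_1$ has rank at most $2$ has codimension at least $3$, because the fibres of $\pi$ over it have positive dimension.

\medskip\noindent{\bf Step 2}\quad We compute $\tE_3$ and $\tE_4$. Let $K=P[x_5,z^2]\subset P[z]$. It is free over $P[z^2]$ on $1,v_5,a_5,v_5a_5$, so it is good.

\begin{Lemma}\label{E3}
The map $R[z]\to A[z]$ induces an isomorphism $\tE_3\cong K^{SL_2}$.
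\end{Lemma}

\begin{proof}
Each row of $\tE_3$ is a finite sum of Koszul homology modules of $\Pf_0,\dots,\Pf_4$. The Pfaffians generate a Gorenstein ideal of height $3$, so these modules are maximal Cohen--Macaulay over $A$ by Huneke \cite{Huneke}. Each row of $K$ is free over $P$. Thus both sides equal their modules of sections over the complement of $\fm$, and we may invert one $p_{ij}$.

Then $p_{i5}$, $p_{j5}$ and the $z_l$ with $l\neq i,j$ are polynomial generators over $R[1/p_{ij}]$. The first two are $d_2$--cycles. The other three map to a regular sequence generating the Pfaffian ideal. So the homology is $A[1/p_{ij}][p_{i5},p_{j5},z^2]$. This equals $K[1/p_{ij}]^{SL_2}$, because
\begin{equation}\label{cramer}
p_{ij}x_l=p_{jl}x_i+p_{il}x_j
\end{equation}
for all $l$.
\end{proof}

Let $\partial$ be the $P[x_5]$--linear derivation of $K$ with $\partial z_j^2=c_j$. It exists since $\sum c_jv_j^2=\sum c_ja_j^2=0$. It restricts to $d_3$, as we see on the local generators above. Put $Z=\ker\partial$ and $Q=Z/\partial K$.

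\begin{Lemma}\label{E4}
The following hold.
\begin{enumerate}
\item $Z=P[x_5,x_6,z^4]$. It is free over $P[z^4]$, and
\[
Z/(z^4)=P\otimes k[x_5]/(v_5^4,a_5^4)\otimes k[x_6]/(v_6^2,a_6^2).
\]
\item The associated primes of $Q$ have height $2$, and $Q=H^0(X,Q)$.
\item There is an exact sequence $0\to N\to\tE_4\to Q^{SL_2}\to0$ with $N$ small. Through degree $161$, $N$ is spanned by one element $\tau\in\tE_4^{5,2}$ of degree $131$.
\item $\PS(\tE_4)=(1+T)\Phi_2-T\Phi_1+(1+T^{-1})\PS(N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Where $c_j$ is invertible, the elements $v_5^2,a_5^2,v_6,a_6,z_j^2$ form a basis of the linear forms in $z^2$. The first four are cycles and the last maps to a unit. So the indicated free submodule equals the torsion-free module $Z$ outside codimension $2$, and hence everywhere.

(2) The rows of $Q$ have free resolutions $0\to Z^{q+2}\to K^{q+2}\to Z^q$ and are supported on the zero set of $I$. Apply the Auslander--Buchsbaum formula, recalling that the complement of $X$ has codimension $4$.

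(3) The homogeneous components of the two truncated polynomial algebras in (1) are good, except for the quartic component of the first. This component is $\Gamma=\ker(L\otimes L\to k)$, and it lies in $(n,q)=(2,4)$ and degree $130$. So $H^i(SL_2,Z)=0$ for $i\geq2$ by (b). The sequences
\[
0\to Z\to K\to\partial K\to0,\qquad 0\to\partial K\to Z\to Q\to0
\]
now give the exact sequence, where $N$ is $H^1(SL_2,Z)$ shifted by $(3,-2)$ in $(n,q)$. Through degree $160$ the only possible contribution to $H^1(SL_2,Z)$ is
\[
H^1(SL_2,\Gamma\otimes P)=\operatorname{coker}\big((L\otimes L\otimes P)^{SL_2}\to A\big),
\]
which is a quotient of $A/\fm A=k$.

(4) By (c), $\PS(\tE_3)=\Phi_1$ and $\PS(Z^{SL_2})=\Phi_2+T^{-1}\PS(N)$. For any complex $(E,d)$ with $d$ of degree $1$, we have
\begin{equation}\label{count}
\PS(H(E,d))=(1+T)\PS(\ker d)-T\,\PS(E).
\end{equation}
The formula follows.
\end{proof}

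\medskip\noindent{\bf Step 3}\quad We find the $d_5$--cycles over $X$. On $Y$ we define
\[
\cE=(\cO_Y\otimes_PZ)/(\ell_5),\qquad \cZ=\mathcal T/(\ell_5,\ell_6).
\]
Here $\mathcal T$ is the polynomial algebra on $x_5,x_6,x_7$ over $\cO_Y[z^8]$, modulo the six relations obtained from \eqref{subst} which express $v_5^8,a_5^8,v_6^4,a_6^4,v_7^2,a_7^2$ as linear forms in $z^8$. Under \eqref{subst} we have $\ell_5=\sum_{j\leq4}z_j^2\ell_j$ and $\ell_6=\sum_{j\leq3}z_j^4\ell_{j+1}$. So there are natural maps $\cZ\to\cE\to\cO_Y[z]$.

The sheaf $\mathcal T$ is free of rank $4096$ over $\cO_Y[z^8]$, and $\ell_5^4=\ell_6^2=0$ in it. On each chart $\xi_i\neq0$, the sheaf $\cZ$ is generated by $512$ monomials. Comparing ranks, we see that $\cZ$ is locally free, and that the products $\ell_5^i\ell_6^j$ $(i<4,\ j<2)$ filter $\mathcal T$ by eight twists of $\cZ$. On $F$, a basis of $\cZ$ over $\cO_F[z^8]$ is given by
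\begin{equation}\label{basis}
\mu=v_5^{\nu}a_5^{e_5}a_6^{e_6}a_7^{e_7}\qquad(\nu,e_5<8,\ e_6<4,\ e_7<2).
\end{equation}
Likewise, $\cE$ is free over $\cO_F[z^4]$ on the $v_5^\nu a_5^{e_5}a_6^{e_6}$ with $\nu,e_5<4$ and $e_6<2$.

Put $h=[\cO(-1)]$ in the equivariant Grothendieck group of $\PP^3$, completed with respect to $t$. By the above filtration and the Koszul resolution of $\cO_Y$, the class of $\cZ$ is $1/D_8$ times the fraction in the brackets defining $\Phi_3$. Our substitution for $h^i$ is the Euler characteristic of $\cO(-i)$. Therefore
\begin{equation}\label{euler}
\Phi_3=\sum_{i,j}(-1)^{i+j}\PS\big(H^i(SL_2,H^j(Y,\cZ))\big).
\end{equation}

\begin{Lemma}\label{cycles}
Over $X$ the following hold.
\begin{enumerate}
\item The maps $\cZ\to\cE\to\cO_Y[z]$ are injective. There is an $\cO_Y[x_5,x_6]$--linear derivation $\partial'$ of $\cE$ with $\partial'z_j^4=f_j$, and its kernel is $\cZ$.
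\item $\pi_*\cE=Q$. The algebra $\pi_*\cZ$ is generated over $\cO_X$ by $x_5,x_6,x_7,z^8$, and $R^i\pi_*\cZ=0$ for $i>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By equivariance we may work on $U=F\cap\pi^{-1}X$. Let $M'$ be the matrix with columns $(v_j^4,a_j^4,\bar a_{j+1}^2,\bar a_{j+2})$, and let $m_j$ be its maximal minors. By \eqref{F},
\[
\bar v_{j+1}^2=\gamma^2v_j^4+\delta^2a_j^4,\qquad \bar v_{j+2}=\gamma\bar v_{j+1}^2+\delta\bar a_{j+1}^2.
\]
Hence $f_j=\delta m_j$, and the $m_j$ are invariant under the unipotent radical. Moreover, $(f_j)$ is orthogonal to the coefficient vectors of $v_5^4,a_5^4,v_6^2,a_6^2,v_7,a_7$. So $\partial'$ exists and kills the image of $\cZ$.

We claim that $M'$ has rank $4$ outside codimension $2$ in $U$. If $\delta=0$, then $v_0\neq0$, $\gamma=0$ and $v_1=\dots=v_4=0$. If also $a_4\neq0$, the last nonzero entries of the rows of $M'$ are in columns $0,4,3,2$. If $\delta\neq0$, we move a geometric point to $\gamma=0$ by the unipotent radical. There $a_4=0$ and $v_{j+1}=\delta a_j^2$, while $v_0,a_0,\dots,a_3,\delta$ are free. Unless $a_2=a_3=0$, the last nonzero $a_r$ has $r=2$ or $3$, and the rows end in columns $r+1,r,r-1,r-2$. This proves the claim.

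Where $m_j$ is invertible, $v_5^4,a_5^4,a_6^2,a_7,z_j^4$ is a basis of the linear forms in $z^4$. Hence $v_5^2,a_5^2,a_6$ and $v_5,a_5$ are locally parts of bases of the linear forms in $z^2$ and in $z$, respectively. So both maps are injective there, and $\cE=\cZ\oplus\cZ z_j^4$. Since $\partial'z_j^4=\delta m_j$ is not a zero divisor, the kernel is $\cZ$. These assertions extend to $U$, because $U$ is Cohen--Macaulay and $\cZ$, $\cE$ are free.

(2) Where $p_{ij}$ is invertible, $\ell_i$ and $\ell_j$ express $\xi_1,\xi_2$ linearly in $\xi_3,\xi_4$. So $\cE$ and $\cZ$ are quotients of polynomial algebras on a relative $\PP^1$ by relations of degree at most $1$ in $\xi$. The ideals of relations are quotients of sums of copies of $\cO$ and $\cO(-1)$, so they have no $R^1\pi_*$. This gives the assertions on $\cZ$ and the surjectivity of $Z\to\pi_*\cE$.

By (1), this map kills $\partial K\subset I\,P[z]$. By Lemma~\ref{E4} (2), it remains to check that $Q\to\pi_*\cE$ is injective at a prime of height $2$ containing $I$. There $M_1$ has rank $3$, and $\pi$ is an isomorphism onto $\Spec P/I$. After a linear change of $z^2$, three of the $c_j$ vanish and the other two form a regular sequence. Hence $Q$ embeds in $(P/I)[z]$ at this prime.
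\end{proof}

\medskip\noindent{\bf Step 4}\quad We extend invariant sections of $\cZ$ from $\pi^{-1}X$ to $Y$.

\begin{Lemma}\label{poles}
The following hold.
\begin{enumerate}
\item In rows $q\geq4$ and degrees at most $160$, the quotient
\[
H^0(\pi^{-1}X,\cZ)^{SL_2}/H^0(Y,\cZ)^{SL_2}
\]
has dimension at most $1$ and lies in $(n,q,t)=(2,4,154)$.
\item The equivariant cohomology $H^1_{SL_2}(\pi^{-1}X,\cZ)$ vanishes for $4\leq q\leq7$ and $t\leq123$, except possibly in $(n,q,t)=(2,4,123)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work $B$--equivariantly on $U$. Give $v_j$, $a_j$, $\gamma$, $\delta$, $z_j$ the bidegrees $(1,0)$, $(0,1)$, $(-1,0)$, $(1,-2)$, $(0,0)$. An invariant of column $n$ has bidegree $(n,n)$. The equation $\rho$ has bidegree $(1,0)$ and $t=32$.

Consider a geometric point of $F\setminus U$. If $v=0$, then $\delta=0$ or $a=0$. If $v\neq0$, then $a=\lambda v$, and \eqref{F} forces $\gamma=\lambda^2\delta$ and $v_1=\dots=v_4=0$. So $F\setminus U$ is the union of $\{v_0=\delta=0\}$ and a set of codimension at least $4$. The latter does not affect $H^0$ or $H^1$. Local cohomology along $(v_0,\delta)$ therefore gives an exact sequence
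\[
0\to\cO(F)\to H^0(U,\cO)\to\Omega\cdot[\rho]\xrightarrow{\ \rho\ }\Omega\to H^1(U,\cO)\to0.
\]
Here $[\rho]$ is a symbol with the gradings of $\rho$. The module $\Omega$ has the basis $\omega=v_0^{-i}\delta^{-j}\gamma^l\alpha$, where $i,j\geq1$, $l\geq0$ and $\alpha$ is a monomial in $a_0,\dots,a_4$. We tensor this sequence with the basis \eqref{basis} and with $k[z^8]$.

(1) Suppose that $\omega[\rho]\mu$ has bidegree $(n,n)$ and that $\mu$ lies in row $q'$. Then $n\geq2j\geq2$ and $n=1-i-j-l+\nu$. So $1\leq i\leq\nu-n\leq q'-n$, and in particular $q'\geq3$. The degree of this term is at least
\[
n+q'+(32-i+31q')\geq32+31q'+2n\geq129.
\]
A factor $z_j^8$ would add at least $128$, so none occurs, and $q'=q\geq4$. The degree is then at least $160$, with equality only for $v_0^{-2}\delta^{-1}[\rho]v_5^4$.

An invariant section without polar part extends to $F$, hence to $Y^\circ$. It then extends to $Y$, since $Y$ is Cohen--Macaulay and $Y\setminus Y^\circ$ has codimension $2$.

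(2) No factor $z_j^8$ occurs in these rows. It suffices to examine $H^1(U,\cZ)^B$ and $H^1(B,H^0(U,\cZ))$. If $\omega\mu$ has bidegree $(n,n)$, then $n\geq2$ and $i\leq\nu-n-1\leq q-3$. So $t\geq30q+3\geq123$, and $t=123$ forces $(n,q)=(2,4)$.

The second group is computed by torus-invariant cochains in $H^0(U,\cZ)\otimes k[\lambda]$, where $\lambda$ has bidegree $(-1,1)$ and $t=0$. So it involves only sections of bidegree $(n+r,n-r)$ with $r\geq0$. A polar term of such a section satisfies $2\leq n-r\leq n+r\leq\nu-i$, whence $i\leq5$. Thus all these sections have $t\geq31q\geq124$.
\end{proof}

\begin{Lemma}\label{global}
For $t<248$, the invariant sections of $\cZ$ on $Y$ are polynomials in the $p_{ij}$ and $z^8$. Their Poincar\'e series is congruent to $\Phi_3$ modulo $T^{161}$.
\end{Lemma}

\begin{proof}
The six relations in $\mathcal T$ have $t=248$. So we may replace $\cZ$ by
\[
\mathcal S=(\cO_{\PP^3}\otimes\widehat P[z^8])/(\ell_0,\dots,\ell_6).
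\]
The $\ell_j$ form a regular sequence, by Step 1 and because $\ell_5,\ell_6$ are monic in distinct new variables on each chart. The Koszul resolution shows that $\mathcal S$ has no higher cohomology, and it yields the Eagon--Northcott resolution
\[
0\to V_3\otimes\widehat P[z^8]\to\dots\to V_0\otimes\widehat P[z^8]\to\widehat P[z^8]\to H^0(\mathcal S)\to0,
\]
where $V_j=\Lambda^{4+j}k^7\otimes H^3(\PP^3,\cO(-4-j))$. The weights of $V_j$ are at most $2j$. By (b), neither $H^0(\mathcal S)$ nor the kernel of the map onto it has higher $SL_2$--cohomology. Now apply (a) and (c).
\end{proof}

\medskip\noindent{\bf Step 5}\quad We prove the four assertions of Theorem~\ref{main}.

(1) Invert one $p_{ij}$ with $j\leq4$. By Lemma~\ref{E4} and \eqref{cramer}, $\tE_4$ is then generated over $A[1/p_{ij}]$ by $z^4$ and $p_{il},p_{jl}$ $(l=5,6)$. On these generators $d_4=0$ and $d_5=\partial'$. By Lemma~\ref{cycles}, the localized $\ker d_5$ is generated by $z^8$ and $p_{il},p_{jl}$ $(l=5,6,7)$. These elements are already cycles before localization: for $l=5,6$ because of their rows, and for $l=7$ because $\sum f_j\bar x_{j+2}=0$. So $\tE_6/C$ is small.

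Modulo Poincar\'e series of small modules, we have $\PS(\tE_5)\equiv\PS(\tE_4)$, and $\PS(\ker d_5)\equiv\Phi_3$ by \eqref{euler} and Lemma~\ref{cycles}. Now use \eqref{count} and Lemma~\ref{E4} (4).

(2) The image of $d_4$ lies in $N$. By Lemma~\ref{E4} (1), $\tE_4^{1,5}$ is spanned by the $d_4$--cycles $p_{i5}z_j^4$, and $\tE_4^{0,6}=0$. So neither $d_4$ nor $d_5$ hits $\tau$. Through degree $160$, therefore, $d_4=0$ and
\[
\ker d_5/N=H^0(\pi^{-1}X,\cZ)^{SL_2}.
\]
In rows $q\leq3$, $Z$ agrees with $\widehat P$, so $\tE_4$ consists of polynomials in the $p_{ij}$. Lemmas~\ref{poles} (1) and \ref{global} now give the spanning set and
\[
\PS(\ker d_5)\equiv\PS(N)+\Phi_3+\varepsilon T^{160}\pmod{T^{161}}.
\]
The terms involving $N$ cancel in \eqref{count}. Finally, $p_{ij}\tau=0$ for $j\leq4$, since $N$ vanishes in degrees $132$ to $161$.

(3) Let $y$ be such an element. If $y$ lies in a row $q\geq4$, then by (2) it is a multiple of $p_{01}z_4^8$, since polynomials in the $p_{ij}$ have $t\geq31q$. But $p_{01}^2z_4^8\neq0$, as only $d_2$ can hit column $2$. So suppose that $y$ lies in a row $q\leq3$.

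If $\fm y=0$, a representative of $y$ is an invariant section of $\partial'\cE\cong\cE/\cZ$ on $\pi^{-1}X$. The obstruction to lifting it to an invariant section of $\cE$ has degree $97$ or $131$, so it vanishes by Lemma~\ref{poles} (2). By Lemmas~\ref{cycles} (2) and \ref{E4}, the lift comes from $\tE_4$. Since $N$ is zero in the degree of $y$, the representative is a $d_5$--boundary.

(4) We examine the differentials into $(n,q,t)=(7,0,123)$. Those of length $2$ and $3$ have values in $I$, and $d_4=0$. By Lemma~\ref{E4} (1), the source of $d_5$ is spanned by $A$--multiples of the $z_j^4$, since the other basis elements of row $4$ have $t\geq124$. The source of $d_6$ is zero, since $p_{i5}z_j^4$ has $t=155+2^i-2^{j+2}\neq123$. The source of $d_7$ is zero, since $\tE_4^{0,6}=0$. Theorem~\ref{main} is proved.

\section{The cotorsion product}\label{Sec3}

Let $G$ be the group $E_8$. From here on, $E_r$ denotes a term of its Rothenberg--Steenrod spectral sequence, and $F^s$ the filtration of $H^*BG$. We recall the Hopf algebra $H^*G$; see \cite{IKT,Kono}. We have
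\[
H^*G=k[e_3,e_5,e_9,e_{15}]/(e_3^{16},e_5^8,e_9^4,e_{15}^4)\otimes\Lambda(e_{17},e_{23},e_{27},e_{29}).
\]
The elements $e_3$, $e_5=\Sq^2e_3$, $e_9=\Sq^4e_5$, $e_{17}=\Sq^8e_9$ are primitive. The other reduced coproducts are
\begin{align*}
\bar\phi(e_{15})&=e_3^2\otimes e_9+e_5^2\otimes e_5+e_3^4\otimes e_3,&
\bar\phi(e_{23})&=e_3^2\otimes e_{17}+e_9^2\otimes e_5+e_5^4\otimes e_3,\\
\bar\phi(e_{27})&=e_5^2\otimes e_{17}+e_9^2\otimes e_9+e_3^8\otimes e_3,&
\bar\phi(e_{29})&=e_3^4\otimes e_{17}+e_5^4\otimes e_9+e_3^8\otimes e_5.
\end{align*}
Let $\Delta$ be the Hopf subalgebra generated by $e_3,e_5,e_9,e_{17}$. It has a simple system of ten primitive generators $(e_{2^{j-i}+1})^{2^i}$, of degrees $2^i+2^j$ $(0\leq i<j\leq4)$. We denote their cobar classes by $p_{ij}$. The quotient $H^*G/\!/\Delta$ has the simple system of primitive generators $e_{15}^2,e_{29},e_{27},e_{23},e_{15}$, with cobar classes $z_0,\dots,z_4$. Since the reduced coproducts lie in $\Delta\otimes\Delta$, the dual of this quotient is central in $H_*G$.

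\begin{Proposition}\label{change}
The change-of-rings spectral sequence $\tE_2=R[z]\Rightarrow E_2$ satisfies the hypotheses of Theorem~\ref{main}. The Steenrod squares of $H^*G$ act on it. We have $\Sq^{2^i}p_{il}=p_{i+1,l}$ for $i\leq3$ and $5\leq l\leq7$, and the total square of $z_4^8$ is $\sum z_j^8$.
\end{Proposition}

\begin{proof}
The four coproducts, together with the square of the first, say that $d_2z_j=\Pf_j$. The cup-one square in the cobar complex sends $p_{ij}$ to $p_{i+1,j+1}$ for $j<4$ and to $0$ for $j=4$. Like the topological operation $\Sq_1$, it satisfies
\begin{equation}\label{cartan}
\Sq_1(xy)=x^2\,\Sq_1y+y^2\,\Sq_1x.
\end{equation}
So it takes $\Pf_j$ to $c_j$, and $c_j$ to $f_j$. By the transgression theorem (\cite{Singer}, as stated in \cite[Theorem 4.2]{KM2}), these are the transgressions of $z_j^2$ and $z_j^4$.

The total Steenrod square is an automorphism of the Hopf algebra $H^*G$ preserving $\Delta$. The fundamental class of $K(\mathbb Z,3)$ generates the same module over the Steenrod algebra as $t_1t_2^2+t_1^2t_2\in H^*B(\mathbb Z/2)^2$. So the total square acts on $R$ by the substitution $x_j\mapsto x_j+\bar x_{j+1}$. Since it commutes with $d_2$, it acts on $z$ contragrediently. Hence it sends $z_4$ to $\sum z_j$ and fixes the three sums in \eqref{subst}. The formulas follow.
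\end{proof}

The elements $\tau$, $b$ and the $p_{ij}$ of degree at most $160$ lie in rows $q\leq4$, so they survive to $\tE_\infty$. We choose representatives in $E_2$, denoted by the same letters, so that $\Sq^{2^i}p_{il}=p_{i+1,l}$ still holds. These Steenrod operations commute with the Rothenberg--Steenrod differentials and agree with those of $H^*BG$, because that spectral sequence comes from a filtration of $BG$.

Let $H_y\subset H^*BG$ be the subalgebra generated by the $y_{ij}$. By Serre's theorem \cite{Serre}, $H_y$ is the image of $H^*K(\mathbb Z,4)$, so it is closed under Steenrod operations.

\begin{Lemma}\label{restrict}
The following hold.
\begin{enumerate}
\item The restrictions of $y_{01},\dots,y_{08}$ to a maximal torus are algebraically independent.
\item There is a subgroup of order $2$ on which all $y_{ij}$ vanish but the class $w_{128}$ of the adjoint representation does not.
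\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The class $y_{01}$ restricts to the quadratic form $(x,x)/2$ of the $E_8$ lattice. Modulo $2$ this is $\sum_{i=1}^4t_it_i'$. For $j\geq2$, the class $y_{0j}$ restricts to $\sum\big(t_i^{2^{j-1}}t_i'+t_i(t_i')^{2^{j-1}}\big)$. The Jacobian is a Moore determinant, which is nonzero.

(2) Take the involution given by a lattice vector $x$ with $(x,x)=4$. Then $y_{01}$ restricts to zero. Exactly $128$ roots have odd inner product with $x$, so the total Stiefel--Whitney class restricts to $(1+t)^{128}$.
\end{proof}

\begin{Proposition}\label{permanent}
The following hold.
\begin{enumerate}
\item The $p_{ij}$ with $i\leq4$ are permanent cycles, represented in $H_y$. For $j\leq4$, $y_{ij}$ represents $p_{ij}$. The class $y_{i5}$ represents $p_{i5}$ plus a quadratic element of $R$.
\item The $z_j^8$ survive to $\tE_\infty$ and lift to permanent cycles $\zeta_j\in E_2$. These are represented by the five generators of $W$, for a class $w$ congruent to $w_{128}$ modulo decomposables.
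\item The elements $p_{56}$ and $\tau$ are permanent cycles.
\end{enumerate}
\end{Proposition}

\begin{proof}
We go through the generators of Theorem~\ref{main} (2) in order of degree, using the following remark. Suppose that all generators of $E_2$ of degree less than $d$ are permanent cycles, that there is at most one generator of degree $d$, and that $y\in H^dBG$ is indecomposable. Then there is such a generator, it is a permanent cycle, and it is represented by $y$ plus decomposables.

For $j\leq4$, the cohomology suspension of $y_{ij}$ is $(e_{2^{j-i}+1})^{2^i}$, so $y_{ij}$ represents $p_{ij}$. Let $l=5$ or $6$. Inductively, the generators of $H^*BG$ of even degree below $\deg y_{0l}$ may be taken to be $y_{01},\dots,y_{0,l-1}$. Generators of odd degree vanish on the torus. So $y_{0l}$ is indecomposable by Lemma~\ref{restrict} (1). The remark applies to $p_{0l}$, and Steenrod operations give $p_{il}$ for $i\leq4$.

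In particular, $p_{i5}$ is represented in $H_y$. It is nonzero in $\tE_\infty^{1,1}$, whereas decomposables have classes in $E_\infty^{2,*}\subset E_2^{2,*}$ that come from $R$. This proves the assertion on $y_{i5}$.

Next, we consider $p_{56}$, of degree $97$. For $j\leq4$ we have $p_{ij}p_{56}=p_{i5}p_{j6}+p_{j5}p_{i6}$ in $\tE_\infty$. In $E_2$ this holds up to terms from rows $q\leq2$. Hence $p_{ij}p_{56}$ is a polynomial in permanent cycles. Suppose that $d_rp_{56}$ is the first nonzero differential on $p_{56}$. Through degree $127$ we have $E_r=E_2$ and $\tE_\infty=\tE_6$. So the leading term of $d_rp_{56}$ is a nonzero element of $\tE_6$ of degree $98$ killed by $\fm$. This contradicts Theorem~\ref{main} (3).

Every monomial of degree $128$ in the generators found so far has a factor in $H_y$ of positive degree. So $w_{128}$ is indecomposable by Lemma~\ref{restrict} (2). By the remark, $z_4^8$ survives both spectral sequences. Proposition~\ref{change} then gives (2).

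Since $w$ cannot occur in a monomial of degree $130$, the torus argument also applies to $y_{07}$. So $p_{07}\in E_2^{5,125}$ is represented by $y_{07}$ plus decomposables. Monomials involving the generator of degree $97$ lie in $F^4\cdot F^2\subset F^6$ and may be omitted. Thus $p_{07}$, and with it each $p_{i7}$ with $i\leq4$, is represented in $H_y$.

Finally, for $j\leq4$ the product $p_{ij}\tau\in E_2$ comes from rows $q\leq1$ and has degree at most $156$. So it is a polynomial in permanent cycles. All other generators of degree less than $160$ are now known to be permanent cycles. A first nonzero differential on $\tau$ would have degree $132$ and $t\leq123$, and it is excluded exactly as for $p_{56}$.
\end{proof}

\section{Proofs of Theorems \ref{noncollapsing} and \ref{structure}}\label{Sec4}

We now let $p_{i5}\in E_2$ denote the class represented by $y_{i5}$. Define $u\in E_2^{8,153}$ by
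\begin{align*}
u={}&(p_{04}^2+p_{13}p_{34})(p_{24}^4p_{35}+p_{14}^4p_{45})+p_{14}p_{24}(p_{24}^4p_{25}+p_{04}^4p_{45})\\
&+p_{34}^4(p_{23}^2p_{15}+p_{03}^2p_{35}+p_{02}^2p_{45}).
\end{align*}
It is a permanent cycle, represented by the same polynomial $u(y)$ in the $y_{ij}$.

\begin{Proposition}\label{dies}
The element $u$ is zero in $E_\infty$.
\end{Proposition}

\begin{proof}
The classes
\[
r_0=y_{12}y_{34}+y_{13}y_{24}+y_{14}y_{23},\qquad r_1=y_{02}y_{34}+y_{03}y_{24}+y_{04}y_{23}
\]
lie in $F^3$ and have degrees $32$ and $31$. In these degrees $E_\infty$ is a quotient of $R$. So each $r_i$ is also a sum of products of at least three $y_{ij}$. By \eqref{cartan}, $\Sq_1r_i\in F^5$ and $\Sq_1\Sq_1r_i\in F^9$. Hence
\begin{equation}\label{relation}
(y_{04}^2+y_{13}y_{34})\,\Sq_1\Sq_1r_0+y_{14}y_{24}\,\Sq_1\Sq_1r_1+y_{34}^4\,\Sq_1r_1\in F^9.
\end{equation}
On the other hand, \eqref{cartan} gives
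\begin{align*}
\Sq_1\Sq_1r_0&=y_{34}^5+y_{24}^4y_{35}+y_{14}^4y_{45}+y_{23}^4y_{36}+y_{13}^4y_{46}+y_{12}^4y_{56},\\
\Sq_1\Sq_1r_1&=y_{34}^4y_{24}+y_{24}^4y_{25}+y_{04}^4y_{45}+y_{23}^4y_{26}+y_{03}^4y_{46}+y_{02}^4y_{56},\\
\Sq_1r_1&=y_{34}^2y_{13}+y_{24}^2y_{14}+y_{04}^2y_{34}+y_{23}^2y_{15}+y_{03}^2y_{35}+y_{02}^2y_{45}.
\end{align*}
Substitute these in \eqref{relation}. The six terms containing no $y_{i5}$ or $y_{i6}$ cancel in pairs. Since $E_2^{s,*}$ vanishes above total degree $50$ for $s\leq2$, each $y_{i6}$ lies in $F^3$. So the terms containing a $y_{i6}$ lie in $F^9$. What remains is $u(y)$, and therefore $u(y)\in F^9$.
\end{proof}

\begin{Proposition}\label{lives}
The element $u$ is nonzero in $E_2$.
\end{Proposition}

\begin{proof}
By centrality, the coaction $H^*G\to(H^*G/\!/\Delta)\otimes H^*G$ is a map of Hopf algebras. It induces an algebra map
\[
\psi\colon E_2\to k[z]\otimes E_2,
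\]
given on $\tE_2$ by $p_{ij}\mapsto1\otimes p_{ij}$ $(j\leq4)$ and $z_j\mapsto z_j\otimes1+1\otimes z_j$. The coefficient of $z_0$ in $\psi$ is a derivation $D$ of $E_2$. It kills the image of $R$, and $Dp_{i5}=p_{0i}$. So $Du$ is the element of $R$ obtained from $u$ by replacing each $p_{i5}$ with $p_{0i}$. It has $(n,t)=(7,123)$.

Map $P$ to $k[a_0,a_4]$ by sending $v_3$ to $1$ and all variables other than $v_3,a_0,a_4$ to $0$. Then $p_{03}\mapsto a_0$, $p_{34}\mapsto a_4$, and the other $p_{ij}$ vanish. The $c_j$ map to zero, the $f_j$ generate the ideal $(a_4^5,\ a_0^4a_4)$, and $Du$ maps to $a_0^3a_4^4$. This monomial is not in that ideal. By Theorem~\ref{main} (4), $Du\neq0$ in $E_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncollapsing}]
By Theorem~\ref{main} (2) and Proposition~\ref{permanent}, $E_2$ is spanned through degree $160$ by permanent cycles and $b\in E_2^{6,154}$. By Propositions~\ref{dies} and \ref{lives}, the nonzero element $u\in E_2^{8,153}$ is hit by a differential. Hence $\varepsilon=1$ and $d_2b=u$.
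\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Through degree $160$ we have $\tE_6=\tE_\infty$, and only $b$ is lost in passing from $E_2$ to $E_\infty$. With Theorem~\ref{main} (2), this proves (3) and shows that $\PS(H^*BG)\equiv\Phi$ modulo $T^{161}$.

Let $\widetilde Z_\infty\subset\tE_6$ and $Z_\infty\subset E_2$ be the subalgebras of permanent cycles. Let $C'\subset E_2$ be generated by the $\zeta_j$ and the $p_{ij}$ with $i\leq4$. By Proposition~\ref{permanent}, $C\subset\widetilde Z_\infty$ and $C'\subset Z_\infty$. The associated graded module of $E_2/C'$ is a quotient of $\widetilde Z_\infty/C$, which is small by Theorem~\ref{main} (1). So $E_2/C'$ is finitely generated over $k[\zeta_0,\dots,\zeta_4]$. In the same way, the associated graded module of $H^*BG/H'$ is a quotient of $Z_\infty/C'$. This proves (1).

Counting sources and targets of differentials, we have
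\begin{align*}
\PS(\tE_6)-\PS(E_2)&=(1+T)\PS(\tE_6/\widetilde Z_\infty),\\
\PS(E_2)-\PS(H^*BG)&=(1+T)\PS(E_2/Z_\infty).
\end{align*}
Both right-hand sides are polynomials divided by $D_8$. Together with Theorem~\ref{main} (1) and the congruence above, this proves (2). It also shows that the pole in (4) has order at most $5$.

Finally, let $\varphi$ be a nonzero polynomial in five variables. Filter $k[z]\otimes E_2$ by the degree $s$ of the second factor. The leading term of $\psi(\varphi(\zeta))$ is $\varphi(z^8)\otimes1$, which is not a zero divisor, and $\psi(u)\neq0$. Hence $d_2(b\,\varphi(\zeta))=u\,\varphi(\zeta)\neq0$. So $E_2/Z_\infty$ contains a free $k[\zeta_0,\dots,\zeta_4]$--module of rank one, and the pole has order exactly $5$.
\end{proof}

\end{document}
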